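\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\E}{\mathbb E}

\title{Undecidable Sources of Strong Domination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Conlon and Lee asked for new strongly dominating graphs. Chen obtained
infinite families by repeating a fixed block, and asked whether a short list
of closure principles accounts for strong domination. We show that no effective
list accounts for all the families produced by one explicit amalgamation.
From a suitable pair of disjoint unions of dominating graphs we construct
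graphs $H_N$ that are all strongly dominating exactly when the pair satisfies
a density inequality for non-negative kernels. These inequalities encode linear
information inequalities. It follows that no algorithm distinguishes families
in which every member is strongly dominating from families in which all large
members fail even ordinary domination. The construction also turns every
finite list of dominating graphs into strongly dominating graphs that are not
seminorming.
\end{abstract}

\section{Introduction}

Let $t_H(W)$ be the homomorphism density of a graph $H$ in a bounded symmetric
kernel $W$. Conlon and Lee \cite{CLdom} call $H$ \emph{dominating} if
\[
        |t_F(W)|^{1/e(F)}\le |t_H(W)|^{1/e(H)}
\]
for every non-empty $F\subseteq H$ and every $W\ge0$. They call it
\emph{strongly dominating} if the inequality holds for signed $W$ as well.
Norming graphs and even paths have the stronger property, and Conlon and Lee
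asked for further examples.

Chen \cite{Chen} supplied such examples by gluing copies of $K_{2,2t}$ around a
cycle. For a root-reversible block, Chen also showed that strong domination of
the whole family of even cyclic amalgams is equivalent to a set of Schatten-norm
inequalities. That paper closes by asking for a classification of these sources,
for finite certificates, and more broadly whether strong domination is generated
by a few closure principles of H\"older type.

We study amalgamation along a common set of vertices, as in the pages of a book.
Here too, strong domination of the whole family is equivalent to a local
inequality. That inequality turns out to be undecidable.

Two operations are needed. Multigraphs are finite and loopless.
\begin{itemize}
\item The \emph{join} $J_{c,s}(G)$ adds $c$ new vertices, called \emph{hubs},
and joins each hub to each vertex of $G$ by $s$ parallel edges.
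\item For even $k$ and $D>\Delta(G)$, the \emph{lift} $\Lambda_{k,D}(G)$
replaces each vertex $u$ by an independent set $A_u$ of size $k$, called a
\emph{block}. Each edge $uw$ becomes a pair of vertices complete to
$A_u\cup A_w$. Each $u$ also receives $D-d_G(u)$ \emph{private pairs} of
vertices, complete to $A_u$.
\end{itemize}
The lift is a simple bipartite graph with $2kD\,v(G)$ edges. It is modelled on
Chen's graphs, which arise in a similar way from a cycle, with $k=2$.

Let $P$ and $Q$ be multigraphs on $v$ vertices, and let $d\ge1$ be the larger of
their maximum degrees. For $N\ge8v$, put
\begin{equation}\label{eq:parameters}
        c=4v^2,\qquad s=4d,\qquad n=(N+1)v,\qquad k=2ns,\qquad D=n^2k,
\end{equation}
and define
\[
        \Gamma_N=J_{c,s}(P\sqcup\underbrace{Q\sqcup\dots\sqcup Q}_{N}),
        \qquad H_N(P,Q)=\Lambda_{k,D}(\Gamma_N).
\]
The $N+1$ displayed copies are the \emph{pages} of $\Gamma_N$. For a simple
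graph $G$, write
\[
        R(G)=J_{v(G)-1,\;v(G)\Delta(G)}(G).
\]

Call a pair of simple graphs $(G_1,G_2)$ \emph{admissible} if both are disjoint
unions of dominating graphs, they have the same numbers of vertices and edges,
and there is a $\Delta$ such that every edge of either graph joins a vertex of
degree $\Delta$ to a vertex of smaller degree. The components need not be
isomorphic. The \emph{book family} of the pair is
$H_N=H_N(R(G_1),R(G_2))$.

\begin{theorem}[Book criterion]\label{thm:criterion}
For an admissible pair $(G_1,G_2)$, the following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $t_{G_2}(W)\le t_{G_1}(W)$ for every $W\ge0$.
\item Every member of the book family is strongly dominating.
\item Infinitely many members of the book family are dominating.
\end{enumerate}
\end{theorem}

Condition (i) involves no signs. We show that it can express the information
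inequalities recently proved undecidable in \cite{Bag,Dioph}. This gives our
main result.

\begin{theorem}[Undecidability]\label{thm:undecidable}
No algorithm, given an admissible pair, distinguishes between the following
cases, even under the promise that one of them holds.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $H_N$ is strongly dominating for every $N$.
\item $H_N$ is not dominating for any sufficiently large $N$.
\end{enumerate}
\end{theorem}

\begin{corollary}[No complete system of certificates]\label{cor:certificates}
Consider any sound system of finite, mechanically checkable certificates for the
assertion that all members of a book family are strongly dominating. Some book
family satisfies the assertion and has no certificate. The same holds for
ordinary domination.
\end{corollary}

Thus, at the level of infinite families, no effective list of closure principles
is complete. The positive half of the argument also passes from ordinary to
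strong domination with no parity or symmetry hypothesis.

\begin{theorem}[From domination to strong domination]\label{thm:transfer}
Let $G$ be any disjoint union of dominating graphs. Then every graph
$H_N(R(G),R(G))$ is strongly dominating, and none is seminorming.
\end{theorem}

Like the source problem in \cite{Chen}, Theorem~\ref{thm:undecidable} concerns a
whole family. We do not prove that recognizing a single strongly dominating graph
is undecidable, and we do not settle the classification of two-rooted cyclic
sources.

Hatami and Norine \cite{HN} proved undecidability for linear inequalities between
densities. The connection between homomorphism inequalities and entropy is
developed in \cite{KR,AKNS} and is used in \cite{Bag,Dioph}. In those problems the
two sides of the inequality may be chosen freely. Here one graph must dominate
\emph{all} of its subgraphs, with prescribed exponents and for signed kernels.
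The main work is to make all these inequalities follow from a single comparison
of our choice.

The paper is arranged as follows. Section~2 treats positive semidefinite kernels
and the graphs $R(G)$. Section~3 proves the signed lifting theorem. Section~4
constructs the counterexamples needed for Theorem~\ref{thm:criterion}.
Section~5 encodes information inequalities, and Section~6 lists open problems.

\section{Preliminaries}

Densities are continuous under bounded $L^1$ convergence, so all inequalities may
be tested on kernels on finite probability spaces. Complete bipartite graphs are
dominating, and they are strongly dominating when both parts have even size
\cite{Hatami,CLdom}. Finner's inequality \cite{Finner} says that
$\int\prod g_i\le\prod\|g_i\|_d$ for non-negative functions on a product of
probability spaces, provided each coordinate occurs in at most $d$ of them.

Let $U$ be a symmetric non-negative matrix on a finite set $X$, and let $\nu$ be a
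measure on $X$ of total mass $|\nu|$. For a multigraph $G$, put
\[
        Z_G=Z_G(\nu)=\int\prod_{uw\in E(G)}U(x_u,x_w)\prod_{u\in V(G)}d\nu(x_u).
\]
We also allow a different measure $\nu_u$ at each vertex. Powers of $U$ are
entrywise, and $G^{(s)}$ is $G$ with every edge repeated $s$ times. Subgraphs of
multigraphs may omit vertices; each isolated vertex that is retained contributes
a factor $|\nu|$. Define
\[
        E_d(\nu)=\max\Bigl\{\iint U^d\,d\nu\,d\nu,\ |\nu|^2\Bigr\}.
\]

\begin{lemma}[Bounded degree]\label{lem:finner}
If $U$ is positive semidefinite, $d\ge1$ and $\Delta(G)\le d$, then
$Z_G((\nu_u))\le\prod_uE_d(\nu_u)^{1/2}$.
\end{lemma}

\begin{proof}
By homogeneity, assume that every $\nu_u$ is a probability measure. The matrix
$U^d$ is positive semidefinite by the Schur product theorem. Finner's inequality
and Cauchy--Schwarz give
\[
 Z_G\le\prod_{uw\in E(G)}\Bigl(\iint U^d\,d\nu_u\,d\nu_w\Bigr)^{1/d}
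 \le\prod_uE_d(\nu_u)^{d_G(u)/(2d)}.
\]
Each $E_d(\nu_u)$ is at least $1$, so the claim follows.
\end{proof}

Call $(X,\nu,U)$ a \emph{Gram system} if $U$ is non-negative and $U-1$ is positive
semidefinite, where $1$ is the all-ones matrix. Then $U^{j+1}-U^j$ is positive
semidefinite for every $j\ge0$. Hence $E_j(\nu)=\iint U^j$, and this quantity is
non-decreasing in $j$. Gram systems are closed under tensor products and under
changes of measure. A multigraph $G$ is \emph{vertex-dominating} if
\[
        Z_F\le Z_G^{\,v(F)/v(G)}
\]
for every subgraph $F$ and every Gram system.

\begin{lemma}\label{lem:dominating}
Let $G$ be dominating, and let $F\subseteq G$ satisfy
$e(F)/v(F)\le e(G)/v(G)$. In every Gram system and for every $s\ge1$,
\[
        Z_{F^{(s)}}\le Z_{G^{(s)}}^{\,v(F)/v(G)}.
\]
This applies to all spanning subgraphs of $G$, and to all subgraphs when $G$ is
complete bipartite.
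\end{lemma}

\begin{proof}
Normalize $|\nu|=1$. Since $G$ dominates an edge and $\iint U^s\ge1$, we have
$Z_{G^{(s)}}\ge1$. Now use domination of $F$ and the inequality
$e(F)/e(G)\le v(F)/v(G)$. For the last assertion, note that $ab/(a+b)$ is
non-decreasing in both $a$ and $b$.
\end{proof}

In particular, the hypothesis
\begin{equation}\label{eq:base}
        Z_{K_{c,n}^{(s)}}\le1
\end{equation}
implies the same bound for $F^{(s)}$ whenever $F\subseteq K_{c,n}$. It therefore
gives $|\nu|\le1$ and $E_j(\nu)\le1$ for $j\le s$.

\begin{lemma}[Joining a small set]\label{lem:join}
Suppose that a Gram system satisfies \eqref{eq:base}, that $n>c$, and that
$p=n/(n-c)$ is an integer. Let $S\subseteq V(G)$ have at most $c$ vertices. Form
$G^+$ by adding $c$ hubs, each joined to every vertex of $S$ by $s$ edges. Then
$Z_{G^+}\le Z_{G^{(p)}}^{1/p}$.
\end{lemma}

\begin{proof}
Each hub contributes $h(x)=\int\prod_{u\in S}U(x_u,a)^s\,d\nu(a)$. By H\"older's
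inequality,
\[
        Z_{G^+}\le\Bigl(\int h^n\,d\nu^{V(G)}\Bigr)^{c/n}Z_{G^{(p)}}^{1/p}.
\]
The first integral is the weight of $K_{n,|S|}^{(s)}$ times a power of $|\nu|$.
It is at most $1$, because $K_{n,|S|}$ is a subgraph of $K_{c,n}$.
\end{proof}

For a tuple $\Theta=(\Theta_1,\dots,\Theta_c)$ of hub variables, write
\[
        d\nu_\Theta(x)=\prod_{i=1}^cU(\Theta_i,x)^s\,d\nu(x).
\]
Then $Z_{J_{c,s}(G)}=\int Z_G(\nu_\Theta)\,d\nu^c(\Theta)$.

\begin{proposition}[Binding different components]\label{prop:bind}
If $G$ is a disjoint union of dominating graphs, then $R(G)$ is vertex-dominating.
\end{proposition}

\begin{proof}
In this proof $n=v(G)$, $c=n-1$ and $s=n\Delta(G)$. Scale $\nu$ so that
$Z_{R(G)}=1$. It suffices to prove $Z_F\le C$ for all $F\subseteq R(G)$, with $C$
depending only on $G$: tensor powers then improve $C$ to $1$.

Apply Lemma~\ref{lem:dominating} to each of the dominating graphs in $G$, with the
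measure $\nu_\Theta$. This gives
\begin{equation}\label{eq:spanning}
        Z_{J_{c,s}(F_0)}\le1\qquad\text{for every spanning }F_0\subseteq G.
\end{equation}
The edgeless case is \eqref{eq:base}.

Now let $F_0=F\cap G$ and fix its variables. Use $U^j\le1+U^s$ for the edges at
each hub, and apply the arithmetic--geometric mean inequality to the $c$ hub
factors. An omitted hub has factor $1$. This bounds $Z_F$ by a bounded sum of
terms of two kinds. One is $Z_{F_0}$, which is at most $1$ by
Lemma~\ref{lem:finner}. In the other, all $c$ hubs are joined with multiplicity
$s$ to the same set $S\subseteq V(F_0)$. If $S=V(G)$, use \eqref{eq:spanning}.
Otherwise $|S|\le c$, and Lemma~\ref{lem:join} applies with $p=n$. Since
$\Delta(F_0^{(n)})\le s$, Lemma~\ref{lem:finner} again gives the bound $1$.
\end{proof}

\section{Book amalgamation and signed kernels}

\begin{theorem}[Signed lifting]\label{thm:lifting}
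Let $P$ and $Q$ be vertex-dominating multigraphs on $v$ vertices, and suppose that
$Z_Q\le Z_P$ in every Gram system. Then $H_N(P,Q)$ is strongly dominating for every
$N\ge8v$.
\end{theorem}

Throughout this section we use the parameters \eqref{eq:parameters} and write
$H=H_N(P,Q)$. Since $k$ is even, $t_H$ is non-negative. Fix a signed kernel $W$ on
a finite probability space $\Omega$, with $t_H(W)\le1$. We shall prove
\begin{equation}\label{eq:goal}
        |t_F(W)|\le C\qquad(F\subseteq H),
\end{equation}
where $C$ denotes constants that depend only on $H$. Tensor powers then give
$|t_F(W)|\le1$. Rescaling $W$ gives strong domination, including the case
$t_H(W)=0$.

\subsection{Full and bare blocks}

For a tuple $\theta$ of points of $\Omega$, put
\[
        f_\theta(y)=\prod_iW(\theta_i,y),\qquad \rho(\theta)=\int f_\theta(y)\,dy.
\]
A \emph{marked multigraph} has vertices of two kinds. A \emph{full} vertex $u$ has
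degree less than $D$; it is lifted to a block of size $k$ with $D-d(u)$ private
pairs, as before. A \emph{bare} vertex $z$ is lifted to a block of a specified
even size $m_z$, with a specified number $p_z$ of private pairs. Edges are lifted
as before. Write $[G]$ for the density in $W$ of the resulting graph.

Integrating the pairs first expresses $[G]$ as a partition function
$Z_G((\nu_u))$. The states, vectors and measures are
\[
\begin{array}{llll}
 \text{full:}&\theta\in\Omega^k,\ \rho(\theta)\ne0,
   &\phi_\theta=f_\theta/\rho(\theta),&d\nu=\rho(\theta)^{2D}\,d\theta,\\[1mm]
 \text{bare:}&\theta\in\Omega^{m_z},
   &\phi_\theta=f_\theta,&d\pi=\rho(\theta)^{2p_z}\,d\theta.
\end{array}
\]
The kernel on the disjoint union of these state spaces is
$U(\theta,\theta')=\langle\phi_\theta,\phi_{\theta'}\rangle^2$. It is non-negative
and positive semidefinite. The vectors of full states have mean $1$, so the full
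states form a Gram system, and $t_H(W)=Z_{\Gamma_N}(\nu)$.

Put $g_P(\Theta)=Z_P(\nu_\Theta)$ and $g_Q(\Theta)=Z_Q(\nu_\Theta)$. The
hypotheses give
\begin{equation}\label{eq:normalization}
        |\nu_\Theta|^v\le g_Q\le g_P,\qquad \int g_P\,g_Q^N\,d\nu^c\le1.
\end{equation}
Thus \eqref{eq:base} holds. Since $n\ge2c$, it also holds for $K_{c,2c}$, and we
may use Lemma~\ref{lem:join} with $p=2$. Moreover,
$t_{K_{k,2D}}(W)=|\nu|\le1$, so every subgraph of $K_{k,2D}$ has density at most
$1$ in absolute value.

The next two lemmas use the opposite order of integration.

\begin{lemma}[Concentrating the bare vertices]\label{lem:concentrate}
Let the bare vertices of $G$ have total size $m>0$. For a bare vertex $z$, form
$G_z$ by deleting the other bare vertices, turning the edges from $z$ to them into
private pairs of $z$, and giving $z$ size $m$. Then $[G]\le\max_z[G_z]$.
\end{lemma}

\begin{proof}
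Integrate the blocks first. Each contributes an even power of $\rho$ evaluated on
the variables of its neighbours, and so is non-negative. For the bare blocks use
\[
        \prod_z\rho_z^{m_z}\le\sum_z\frac{m_z}{m}\rho_z^{m}.
\]
The term indexed by $z$ integrates to $(m_z/m)[G_z]$. Indeed, a pair between a
surviving block and a deleted block becomes a private pair of the former.
\end{proof}

\begin{lemma}[Independent full vertices]\label{lem:independent}
Suppose that no two full vertices of $G$ are adjacent, and that a full and a bare
vertex are joined by at most $s$ edges. Suppose also that the bare vertices have
total size at most $D$ and satisfy $d(z)+p_z\le k/2$. Then $[G]\le1$.
\end{lemma}

\begin{proof}
If there are no bare vertices, use $|\nu|\le1$. Otherwise, by
Lemma~\ref{lem:concentrate}, assume that there is exactly one, of size $m\le D$.
Let $y$ list the variables at the neighbours of its block; there are at most $k$
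of them. Write $[G]=\int\Phi(y)\rho(y)^m\,dy$, where $\Phi$ is the contribution of
the full vertices. If the full vertex $u$ has degree $j_u\le s$, then
\[
        \int\Phi^2=\prod_uE_{j_u}(\nu)\le1.
\]
Also $\int\rho(y)^{2m}\,dy\le1$, since this is the density of a subgraph of
$K_{k,2D}$. Apply Cauchy--Schwarz.
\end{proof}

\subsection{The subgraph estimate}

\begin{proof}[Proof of Theorem~\ref{thm:lifting}]
We prove \eqref{eq:goal} in four steps.

\medskip
\noindent\emph{Step 1: reduction to marked multigraphs.}
Integrate the block variables in $t_F(W)$, and apply the arithmetic--geometric
mean inequality to the $k$ factors from each block. We may thereby assume that the
vertices in each block have equal neighbourhoods in $F$. Next integrate the pair
variables first, and use $|ab|\le(a^2+b^2)/2$. We may then assume the same for each
pair.

Let $G\subseteq\Gamma_N$ be the spanning subgraph formed by the edges whose pairs
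are still adjacent to both blocks. The other pairs contribute
$\rho(\theta_u)^{2j}$ at $u$, for some $0\le j\le D-d_G(u)$, and
\[
        \rho(\theta_u)^{2j}\le1+\rho(\theta_u)^{2(D-d_G(u))}.
\]
It is therefore enough to bound $[G]$ for every marking in which the bare vertices
have size $k$ and no private pairs.

As in Proposition~\ref{prop:bind}, use $U^j\le1+U^s$ and the
arithmetic--geometric mean inequality over the hubs. At the cost of a constant, all
hubs have the same mark and are joined with multiplicity $s$ to the same set of
page vertices. Call those vertices \emph{attached}, and the other page vertices
\emph{detached}.

\medskip
\noindent\emph{Step 2: bare hubs.}
Cauchy--Schwarz in the page variables gives $[G]^2\le[G'][G'']$. Here $G'$ has
$2c$ hubs and no page edges, while $G''$ has no hubs and every page edge doubled.
In $G'$ all degrees are at most $ns=k/2$, and the total bare size is at most
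$2nk\le D$. So $[G']\le1$ by Lemma~\ref{lem:independent}. The same lemma gives
$E_{2d}(\pi)\le1$. Since $E_{2d}(\nu)\le1$, Lemma~\ref{lem:finner} gives
$[G'']\le1$.

\medskip
\noindent\emph{Step 3: full hubs.}
Write $[G]=\int\prod_{i=0}^NG_i(\Theta)\,d\nu^c$, where $G_i$ is the contribution of
the $i$th page. Let $g_0=g_P$ and $g_i=g_Q$ for $i\ge1$. Let $S$ be the set of full
attached vertices in page $i$. If $S$ is the whole page, then $G_i\le g_i$, because
the page is vertex-dominating.

Otherwise call the page \emph{damaged}. Let $U_S(x)$ be the product over the edges
of $G[S]$, and let $h(\Theta,x)$ be the integral over the rest of the page. Put
\[
        I_i(\Theta)=\int U_S(x)\,h(\Theta,x)^{N+1}\,d\nu_\Theta^S(x).
\]
H\"older's inequality and vertex domination give
\[
 G_i\le Z_{G[S]}(\nu_\Theta)^{N/(N+1)}I_i^{1/(N+1)}
    \le\max\{1,g_i\}^{1-1/v}\,I_i^{1/(N+1)}.
\]
Let $w(\Theta)$ be the maximum of $1$ and the numbers $I_i^{v/(N+1)}$ over damaged
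pages. Then $G_i\le\max\{g_i,w\}$ for every page. Step~4 will show that
\begin{equation}\label{eq:moment}
        \int I_i^{2v}\,d\nu^c\le C.
\end{equation}
Consequently $\int w^{2N+2}\,d\nu^c\le C$.

Where $g_Q\ge w$, we also have $g_P\ge w$, so $\prod_iG_i\le g_Pg_Q^N$. Elsewhere,
\[
        \prod_iG_i\le(g_P+w)w^N\le g_P^2+2w^{2N+2}.
\]
The integral of $g_P^2$ is the weight of $J_{c,s}(P\sqcup P)$. It is at most $1$ by
Lemmas~\ref{lem:join} and~\ref{lem:finner}, since $2v\le c$ and $2d\le s$.
Together with \eqref{eq:normalization}, this gives $[G]\le C$.

\medskip
\noindent\emph{Step 4: the moment bound.}
The integral in \eqref{eq:moment} is $[Y]$ for the following marked multigraph.
It has the $c$ hubs and $2v$ copies of $S$, and each copy of $S$ carries $N+1$
copies of the rest of the page. All degrees in $Y$ are less than $D$, and its total
bare size is at most $2vnk\le D/2$.

By Lemma~\ref{lem:concentrate}, we may replace $Y$ by a marked multigraph with at
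most one bare vertex $z$. This vertex has size at most $D/2$ and satisfies
$d(z)+p_z\le cs+d$. Let $\pi_\Theta$ be its measure multiplied by the factors of
its hub edges, if any. If there is no bare vertex, read $|\pi_\Theta|$ and
$E_{2d}(\pi_\Theta)$ as $1$ below. The number of full attached vertices is
$a=2v|S|\le c/2$.

Divide the edges not incident with a hub into two classes. The first consists of
the edges between a full attached vertex and a full detached vertex. The second
consists of all other edges, and has maximum degree at most $d$. For fixed
$\Theta$, let $B(\Theta)$ be the weight of the full non-hub vertices, with their
hub edges, when the first class is doubled and the second is deleted.
Cauchy--Schwarz between the two classes, followed by Lemma~\ref{lem:finner} and
$E_{2d}(\nu)\le1$, bounds the conditional weight of $Y$ by
\begin{align*}
 \bigl(B\,|\pi_\Theta|\bigr)^{1/2}E_{2d}(\nu_\Theta)^{a/4}E_{2d}(\pi_\Theta)^{1/4}
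 &\le B^{1/2}E_{2d}(\nu_\Theta)^{a/4}E_{2d}(\pi_\Theta)^{1/2}\\
 &\le B^2+E_{2d}(\nu_\Theta)^a+E_{2d}(\pi_\Theta).
\end{align*}
We integrate the three terms over $\Theta$.

For $B^2$, the hubs are joined to $2a\le c$ vertices, so Lemma~\ref{lem:join}
applies with $p=2$. It leaves a disjoint union of bipartite multigraphs. Each has
parts of sizes at most $v$ and $n$, and edge multiplicities at most $4d=s$. Each
has weight at most $C$, by $U^j\le1+U^s$ and \eqref{eq:base}.

The second integral is the weight of a join over a matching on $2a\le c$ vertices,
with multiplicity $2d$. Lemma~\ref{lem:join} bounds it by $E_{4d}(\nu)^{a/2}\le1$.

The third is at most the sum of two marked weights. Both consist of the hubs and
two copies of $z$, and these copies are joined by $2d$ edges or by none. The total
bare size is at most $D$, and $cs+3d\le k/2$. Lemma~\ref{lem:independent} bounds
each weight by $1$. This proves \eqref{eq:moment} and the theorem.
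\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
Apply Proposition~\ref{prop:bind} and Theorem~\ref{thm:lifting} with $P=Q=R(G)$.
The lift has edges with endpoint degrees $(2D,k)$ and edges with endpoint degrees
$(2D,2k)$, so it is not edge-transitive. Seminorming graphs are weakly norming
\cite{Hatami}, and weakly norming graphs are edge-transitive \cite{Sid}.
\end{proof}

\section{Degree forcing and the converse}

Fix disjoint intervals $I_1,\dots,I_m$ of non-negative integers. Consider
multigraphs whose degrees all lie in these intervals. Two such multigraphs are
\emph{matched} if, for each $\tau$, their vertices with degree in $I_\tau$ have the
same number and the same degree sum. Given a partition
$X=X_1\sqcup\dots\sqcup X_m$, let $Z_G^{\rm typ}$ be the part of $Z_G$ in which
every vertex with degree in $I_\tau$ is mapped into $X_\tau$.

\begin{lemma}[Degree forcing]\label{lem:forcing}
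If $P,Q$ are matched and $Z_P^{\rm typ}<Z_Q^{\rm typ}$, then there are positive
functions $h,h'$ on $X$ such that $Z_P<Z_Q$ for the kernel $h(x)U(x,y)h(y)$ and
the measure $h'\nu$.
\end{lemma}

\begin{proof}
Choose affine functions $\ell_\tau(d)=\alpha_\tau d+\beta_\tau$ such that
$\ell_\tau$ is strictly the largest on $I_\tau$. The pieces of a convex polygonal
function with corners between the intervals will do. On $X_\tau$, put
$h=t^{\alpha_\tau}$ and $h'=t^{\beta_\tau}$. A vertex of degree $d$ mapped into
$X_\tau$ acquires the factor $t^{\ell_\tau(d)}$. As $t\to\infty$, the two partition
functions are therefore $t^\lambda(Z_P^{\rm typ}+o(1))$ and
$t^\lambda(Z_Q^{\rm typ}+o(1))$. The exponent $\lambda$ is the same because $P$ and
$Q$ are matched.
\end{proof}

A matrix is \emph{completely positive} if it is a finite sum
$\sum_i\varphi_i\varphi_i^{\mathsf T}$ with all $\varphi_i\ge0$. A non-negative
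symmetric diagonally dominant matrix is completely positive: use multiples of the
vectors $e_x+e_y$ and $e_x$.

\begin{proposition}[Deleting one page]\label{prop:converse}
Let $P,Q$ have the same numbers of vertices and edges. Suppose that $Z_P<Z_Q$ for
some measure $\nu$ and some $U=K^2$ with $K$ completely positive. Then $H_N(P,Q)$ is
not dominating for any sufficiently large $N$.
\end{proposition}

\begin{proof}
\emph{Step 1: fixing the hubs.}
Assume that $\nu$ has full support. Add a state $*$, initially of mass zero, and
extend $K$ by zero. Replace $K$ by $K+\psi\psi^{\mathsf T}$, where
$\psi=\varepsilon$ on the old states and $\psi(*)=t$. Choose $\varepsilon>0$ small
enough to preserve $Z_P<Z_Q$. Then choose $t$ so that $\varepsilon t$ exceeds every
entry between old states.

For $\Theta^*=(*,\dots,*)$, the measure $\nu_{\Theta^*}$ is a multiple of $\nu$. It
is strictly larger than every other $\nu_\Theta$ on every old state. With $g_P,g_Q$
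defined as in Section~3, it follows that
\begin{equation}\label{eq:open}
        g_P(\Theta^*)<g_Q(\Theta^*),\qquad
        g_Q(\Theta)<g_Q(\Theta^*)\quad(\Theta\ne\Theta^*).
\end{equation}
These conditions are open, so we may give $*$ a small positive mass. They are also
unchanged when $K$ is multiplied by a positive constant. Let $X$ now include $*$,
and write $K=\sum_{i\in I}\varphi_i\varphi_i^{\mathsf T}$ with $\varphi_i\ge0$.

\medskip
\noindent\emph{Step 2: realizing the kernel.}
On $Y=X\sqcup I$, give each point of $X$ mass $1$ and each point of $I$ mass
$\eta^3$. For $x\in X$, define
\[
        u_x(i)=\eta^{-2}\varphi_i(x),\qquad
        u_x(x)=1-\eta\sum_i\varphi_i(x),
\]
and put $u_x(x')=0$ for the other $x'\in X$. Then $\int u_x=1$, and
$\eta\langle u_x,u_{x'}\rangle\to K(x,x')$ as $\eta\to0$. Fix $\eta$ so small that
$\eta\sum_i\max\varphi_i\le1/2$ and \eqref{eq:open} holds for
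$U(x,x')=\langle u_x,u_{x'}\rangle^2$. For any $k$, and any $x_1,\dots,x_k$ that are
not all equal,
\begin{equation}\label{eq:mixed}
        \int\prod_{j=1}^ku_{x_j}^{1/k}\le\frac12.
\end{equation}
Normalize $Y$ to a probability space and multiply each $u_x$ by its former total
mass. This preserves $\int u_x=1$, \eqref{eq:open} and \eqref{eq:mixed}. None of
these choices depends on $N$.

Let $W$ be the bipartite kernel on $X\sqcup Y$ with $W(x,y)=u_x(y)^{1/k}$. Give
$x\in X$ mass $\delta\nu(x)^{1/k}$, and distribute the remaining mass
proportionally on $Y$. Let $\Gamma$ be $\Gamma_N$ or $\Gamma_N-P$. Its lift is
connected, and the blocks form the smaller side. Hence, as $\delta\to0$,
\[
        t_{\Lambda_{k,D}(\Gamma)}(W)=\delta^{kv(\Gamma)}(T_\Gamma+o(1)),
\]
where $T_\Gamma$ is the contribution of the maps that send the blocks into $X$.

Maps that are constant on every block contribute exactly $Z_\Gamma$ to $T_\Gamma$.
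Every block has at least $D$ private vertices. By \eqref{eq:mixed}, the other maps
contribute at most $2^{-D}e^{O(nk)}$. Since $D=n^2k$ and $Z_\Gamma\ge e^{-O(n)}$, we
obtain $T_\Gamma=(1+o(1))Z_\Gamma$ as $N\to\infty$.

\medskip
\noindent\emph{Step 3: comparison.}
The graph $\Lambda_{k,D}(\Gamma_N-P)$ is a subgraph of $H_N(P,Q)$, because the pairs
between the hubs and $P$ become private pairs of the hubs. If $H_N(P,Q)$ is
dominating, letting $\delta\to0$ gives
\[
        T_{\Gamma_N}\ge T_{\Gamma_N-P}^{\,1+v/(Nv+c)}.
\]
By \eqref{eq:open}, as $N\to\infty$ the two sides are asymptotic to
\[
        \nu(*)^c\,g_Q(\Theta^*)^Ng_P(\Theta^*)
        \qquad\text{and}\qquad
        \nu(*)^c\,g_Q(\Theta^*)^{N+1},
\]
respectively. The inequality therefore fails for all large $N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Put $P=R(G_1)$ and $Q=R(G_2)$. They are vertex-dominating by
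Proposition~\ref{prop:bind}. If (i) holds, conditioning on their hubs gives
$Z_Q\le Z_P$ in every Gram system. Theorem~\ref{thm:lifting} gives (ii), and (ii)
implies (iii).

Suppose that (i) fails for a kernel $W\ge0$ on a finite probability space $\Omega$.
Write $m=v(G_1)$. The hubs of $P$ and $Q$ have degree $m^2\Delta$, and a vertex of
degree $j$ in $G_i$ acquires degree $(m-1)m\Delta+j<m^2\Delta$. Thus $P$ and $Q$
are matched for three intervals, corresponding to $j<\Delta$, to $j=\Delta$, and to
the hubs. No edge has both ends in the same interval.

Let $X$ consist of two copies of $\Omega$ and a point $o$ of mass $1$. Put
$K=\sqrt W$ between the two copies, $K=1$ between $o$ and the other points, and
$K=0$ at all other off-diagonal positions. Choose the diagonal large enough to make
$K$ diagonally dominant. For $U=K^2$,
\[
        Z_P^{\rm typ}=t_{G_1}(W)<t_{G_2}(W)=Z_Q^{\rm typ}.
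\]
The rescaling in Lemma~\ref{lem:forcing} preserves complete positivity of $K$.
Proposition~\ref{prop:converse} now shows that (iii) fails.
\end{proof}

\section{Information inequalities as sources}

Consider an integer linear form
\[
        L(h)=\sum_{\varnothing\ne C\subseteq[r]}l_C\,h(C).
\]
It is \emph{valid} if $L(h)\ge0$ whenever $h(C)$ is the joint entropy of
$X_C=(X_j)_{j\in C}$ for a finitely supported random vector $X$. A \emph{linear
counterexample} consists of subspaces $V_1,\dots,V_r$ of a finite vector space $V$
such that $L(h)<0$ for
\[
        h(C)=\log|V|-\log|V_C|,\qquad V_C=\bigcap_{j\in C}V_j.
\]
This $h$ is the entropy function of the images of a uniform vector in the quotients
$V/V_j$.

We use the following result. Undecidability of validity is proved in
\cite[Theorem~2]{Bag} and \cite[Section~6.6]{Dioph}. The counterexamples in the
reduction of \cite{Dioph} are uniform distributions on binary linear relations,
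which gives the form stated here.

\begin{theorem}[\cite{Bag,Dioph}]\label{thm:information}
No algorithm distinguishes valid integer forms from forms that have a linear
counterexample.
\end{theorem}

Put $w_j=\sum_{C\ni j}l_C$, and call $L$ \emph{balanced} if every $w_j$ is zero.
Chan \cite{Chan} proved that $L$ is valid if and only if all $w_j\ge0$ and the
balanced form
\[
        L'(h)=L(h)-\sum_jw_j\bigl(h([r])-h([r]\setminus\{j\})\bigr)
\]
is valid. When all $w_j\ge0$, a linear counterexample to $L$ is also one to $L'$.
So Theorem~\ref{thm:information} remains true for non-zero balanced forms.

\subsection{Two kinds of dominating graphs}

Put
\[
        m=2^{r+1},\qquad b=m+1,\qquad \kappa=r+1,\qquad
        M=\kappa b^{r+1},\qquad \Delta=M+r+1.
\]
A \emph{module} is the following bipartite graph. One side is divided into
\emph{cells} of $\kappa$ vertices, indexed by $[b]^{r+1}$. Each cell has $M$
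private common neighbours, said to have type $0$. For $1\le j\le r+1$, group the
cells according to their last $r+1-j$ coordinates. Each group of $b^j$ cells has
one common neighbour of type $j$. For $1\le j\le r$, the tuple of all vertices of
type $j$ is \emph{port $j$}.

The graph $\mathcal Q$ has one module for each $\omega\in\mathbb F_2^r$, with port
$j$ of $\omega$ identified with port $j$ of $\omega+e_j$. For
$\varnothing\ne C\subseteq[r]$, the graph $\mathcal P_C$ has $m$ modules, all
sharing the ports in $C$. In both graphs, cell vertices have degree $\Delta$. The
other degrees lie in the pairwise disjoint intervals
\begin{equation}\label{eq:intervals}
 \{\kappa\}\ \text{(type $0$)},\qquad
 [\kappa b^j,\kappa b^jm]\ \text{(type $j$, $1\le j\le r$)},\qquad
 \{M\}\ \text{(type $r+1$)},
\end{equation}
all of which lie below $\Delta$.

The next proof follows the reflection and relocation method of Conlon and Lee
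\cite{CLdom}.

\begin{lemma}\label{lem:modules}
A module, the graph $\mathcal Q$, and every $\mathcal P_C$ are dominating.
\end{lemma}

\begin{proof}
Let $G$ be one of these graphs. Its cells are indexed by a product set $\mathcal I$.
Each cell has $\Delta$ neighbour slots, and the vertices in a given slot are indexed
by a fixed subset of the coordinates of $\mathcal I$. Let $y_a\in[0,1]^\Delta$ list
the variables in the slots of cell $a$. For $f\ge0$, put
$\|f\|=(\int\prod_af(y_a))^{1/|\mathcal I|}$. Then
\begin{equation}\label{eq:box}
        \int\prod_af_a(y_a)\le\prod_a\|f_a\|.
\end{equation}
To see this, choose a coordinate of $\mathcal I$ and fix the variables whose indices
omit it. The integral factorizes over the slices in that coordinate, and H\"older's
inequality makes the functions in all slices equal. Doing this for each coordinate
gives \eqref{eq:box}.

Translating one argument of $f$ modulo $1$ preserves $\|f\|$. By \eqref{eq:box},
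integrating out that argument cannot increase $\|f\|$. In other words, replacing
the shared vertices in a slot by private neighbours of the cells cannot increase
the density.

Let $W\ge0$ satisfy $t_G(W)\le1$. By homogeneity it suffices to prove $t_F(W)\le1$
for all $F\subseteq G$. The arithmetic--geometric mean inequality within each cell,
followed by \eqref{eq:box}, reduces this to subgraphs that retain the same slots at
every cell vertex. Let $J$ be the set of retained slots of non-zero type. Write
$\tau_J(i)$ for the density with these slots and $i$ private common neighbours per
cell. This is a log-convex function of $i$, and we need to bound it for
$0\le i\le M\le\Delta-|J|$.

The preceding paragraph on shared slots gives $\tau_J(\Delta-|J|)\le t_G(W)\le1$.
For $J=\varnothing$, this says that $t_{K_{\kappa,\Delta}}(W)\le1$. At $i=0$, every
cell vertex has degree at most $\kappa$. Finner's inequality therefore gives
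\[
        \tau_J(0)\le\prod_yt_{K_{\kappa,d_G(y)}}(W)^{1/\kappa}\le1,
\]
where $y$ ranges over the retained vertices of non-zero type. The last inequality
holds because $d_G(y)\le\Delta$ and $K_{\kappa,\Delta}$ is dominating.
Log-convexity completes the proof.
\end{proof}

\subsection{The reduction}

Let $L$ be non-zero and balanced. Put
\[
 A=2\sum_C|l_C|,\qquad a_C=A-l_C,\qquad n_0=(m-1)A2^r,\qquad
 a_0=n_0-m\sum_{C\ne\varnothing}a_C.
\]
Each $a_C$ is positive. Also $\sum_Ca_C\le(2^r-\tfrac12)A$, so $a_0\ge0$. Let $G_1$
consist of $a_C$ copies of each $\mathcal P_C$ and $a_0$ single modules. Let $G_2$
consist of $(m-1)A$ copies of $\mathcal Q$.

Both graphs contain $n_0$ modules. In $G_2$ there are $n_0/2$ distinct copies of
port $j$. Since $L$ is balanced, the number in $G_1$ is
\[
        n_0-(m-1)\sum_{C\ni j}a_C=n_0-(m-1)A2^{r-1}=n_0/2.
\]
The degree sum of each type depends only on the number of modules. Hence $G_1$ and
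$G_2$ are matched for the intervals \eqref{eq:intervals} and $\{\Delta\}$. By
Lemma~\ref{lem:modules}, the pair $(G_1,G_2)$ is admissible.

\begin{proposition}\label{prop:entropy}
If $L$ is valid, then $t_{G_2}(W)\le t_{G_1}(W)$ for every $W\ge0$. If $L$ has a
linear counterexample, then this inequality fails for some $W\ge0$.
\end{proposition}

\begin{proof}
Suppose that $L$ is valid. Let $W\ge0$ be a kernel on a finite probability space,
and assume that $t_{\mathcal Q}(W)>0$. Let $f(x_1,\dots,x_r)$ be the density of a
module with its ports fixed.

Give the ports of $\mathcal Q$ the probability distribution whose density is
proportional to the product of the $2^r$ copies of $f$. By symmetry, the ports of
every module have the same joint law, that of a vector $X=(X_1,\dots,X_r)$. Let
$\mathsf D(C)$ be the relative entropy of $X_C$ with respect to the underlying
product measure, and put
\[
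        \Psi=\E\log f(X)-\mathsf D([r]).
\]

Reveal the modules in order of increasing Hamming weight. At the module with support
$C$, exactly the ports in $C$ have already been revealed. Conditioning on more
variables can only increase expected relative entropy. So this module contributes at
least $\mathsf D([r])-\mathsf D(C)$ to the chain rule. The Gibbs variational formula
gives
\[
        \log t_{\mathcal Q}(W)\le2^r\Psi+\sum_C\mathsf D(C).
\]
For $\mathcal P_C$, use $m$ copies of $X$ that are conditionally independent given
$X_C$. Their joint law has relative entropy $m\mathsf D([r])-(m-1)\mathsf D(C)$, so
\[
        \log t_{\mathcal P_C}(W)\ge m\Psi+(m-1)\mathsf D(C).
\]
A single module has log-density at least $\Psi$. Adding these estimates gives
\[
        \log t_{G_1}(W)-\log t_{G_2}(W)\ge-(m-1)\sum_Cl_C\,\mathsf D(C).
\]
If $h$ is the entropy function of $X$, then
$\mathsf D(C)=-h(C)+\sum_{j\in C}\gamma_j$ for constants $\gamma_j$. These constants
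cancel because $L$ is balanced. The right-hand side is therefore $(m-1)L(h)\ge0$.

Now let $V_1,\dots,V_r\le V$ be a linear counterexample, with entropy function $h$.
We use counting measure and a $0$--$1$ kernel. Cell vertices take values $x\in V$.
Vertices of type $0$ have one state, adjacent to every $x$. For $1\le j\le r$,
vertices of type $j$ take values in $V/V_j$, with adjacency given by membership.
Vertices of type $r+1$ take values in a second copy of $V$, with adjacency given by
equality.

The vertex of type $r+1$ forces all cell vertices of a module to take the same
value. That value determines all other vertices of the module. Hence a module has
typed count $|V|$, and
\[
        Z_{\mathcal P_C}^{\rm typ}=|V|\,|V_C|^{m-1}.
\]
For $\mathcal Q$, put $V_\varnothing=V$ and choose $z_C\in V_C$ for every
$C\subseteq[r]$. Set
\[
        x_\omega=\sum_{C\subseteq\operatorname{supp}\omega}z_C.
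\]
Then $x_{\omega+e_j}-x_\omega\in V_j$ for all $\omega$ and $j$. By M\"obius
inversion, different choices give different maps. Thus
$Z_{\mathcal Q}^{\rm typ}\ge\prod_C|V_C|$, and
\[
        \log Z_{G_1}^{\rm typ}-\log Z_{G_2}^{\rm typ}\le(m-1)L(h)<0.
\]
Apply Lemma~\ref{lem:forcing} and normalize the measure. Since $v(G_1)=v(G_2)$, the
strict inequality is preserved.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:undecidable}]
The admissible pair $(G_1,G_2)$ is computable from $L$. By
Proposition~\ref{prop:entropy} and Theorem~\ref{thm:criterion}, a valid form gives
case (a), and a form with a linear counterexample gives case (b). An algorithm
separating the two cases would contradict Theorem~\ref{thm:information}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:certificates}]
If the assertion fails, it has a finite witness: an index $N$, a subgraph of $H_N$,
and a rational step kernel. If every true instance had a certificate, we could search
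for a certificate and a witness in parallel. This would distinguish the cases of
Theorem~\ref{thm:undecidable}.
\end{proof}

\section{Further questions}

The index at which a book family first fails depends on the counterexample in
Proposition~\ref{prop:converse}. Our argument gives no bound on it in terms of the
pair alone. This is why it leaves the following question open.

\begin{problem}[Single graphs]
Is it decidable whether a given graph is strongly dominating? Is it decidable whether
it is dominating?
\end{problem}

By Theorem~\ref{thm:undecidable}, a computable bound on the first non-dominating
member of a failing book family would give a negative answer to both parts.

Our pages meet in many hubs, whereas consecutive blocks in \cite{Chen} meet in a
single vertex.

\begin{problem}[Cyclic sources]
Is it decidable whether a root-reversible two-rooted graph is a universal
even-Schatten block in the sense of \cite{Chen}?
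\end{problem}

\end{document}
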